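\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\Res}{\mathcal R}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}

\title[Limiting absorption without non-trapping]
{Limiting absorption without non-trapping for slowly varying perturbations of periodic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $P(h)=-\Delta+V(x)+\varphi(hx)$ in dimensions two and three, with $V$ smooth and periodic and $\varphi$ Lipschitz and compactly supported. We prove that on the spectrum of $-\Delta+V$, away from a discrete set, the weighted resolvent of $P(h)$ has boundary values of norm at most $e^{C/h}$. Nothing is assumed about band crossings or trapping, and the bound is optimal for every $V$. This extends Burq's universal resolvent estimate to crystals. It gives an exponential lower bound on resonance widths and an exponential upper bound on the derivative of the spectral shift function. The main tool is a Carleman estimate which is as strong in a periodic medium as in the vacuum. It also proves Landis' conjecture for periodic potentials with long-range perturbations in these dimensions.
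\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper is concerned with the resolvent, on the continuous spectrum, of the operator
\begin{equation}\label{one}
P(h)=P_0+\varphi(hx),\qquad P_0=-\Delta+V(x),\qquad 0<h\le1,
\end{equation}
acting in $L^2(\R^n)$, $n=2$ or $3$. The potential $V$ is real, smooth and periodic under a lattice $\Gamma$. The real function $\varphi$ represents an applied potential whose length scale is $1/h$ lattice spacings.

Dimassi and Zerzeri \cite{DZ} proved that the weighted resolvent of $P(h)$ is $O(h^{-1})$ at energies where the relevant band is simple and non-critical and where a virial inequality excludes classical trapping. They deduced a pointwise expansion of the derivative of the spectral shift function (SSF), obtained before in \cite{Di} for analytic $\varphi$. Related results for systems with an escape function are in \cite{ADF}. These hypotheses exclude wells, barriers and band crossings, and hence all metastable states. We ask how large the resolvent can be when they are dropped, that is, how long a slowly varying potential can hold an electron whose energy lies in a band.

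For $V=0$ the answer is Burq's theorem \cite{Bu1,Bu2}: whatever the trapping, the weighted resolvent is at most $e^{C/h}$. See also \cite{CV}, and \cite{Da,Sh} for Lipschitz potentials. The proofs combine a Carleman estimate in the interaction region with a quantitative form of Rellich's uniqueness theorem at infinity. A periodic potential obstructs both steps.

First, after rescaling, $P(h)$ becomes $-h^2\Delta+V(x/h)+\varphi(x)$, and $V(x/h)$ has no uniform regularity. For potentials which are only bounded, Carleman estimates lose a factor $\exp(Ch^{-4/3})$, up to logarithms \cite{BK,KlV}. Meshkov \cite{Me} showed that the exponent $4/3$ cannot be lowered for complex potentials. Replacing it by $1$ is the content of Landis' conjecture. For real potentials in the plane this was achieved, up to a logarithm, in \cite{LMNN}. The large scale results of \cite{AKS} concern exactly periodic equations in divergence form at zero energy.

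Second, $V$ does not decay, and Rellich's theorem becomes a question about the complex Fermi variety of $P_0$. Kuchment and Vainberg \cite{KV} excluded embedded eigenvalues for very rapidly decaying perturbations, provided that each component of this variety has a real part of dimension $n-1$. On this condition see \cite{BKT,Ku}, and \cite{Li1} for the discrete case. The irreducibility of the Bloch variety, in which the energy is a variable, is the subject of the recent paper \cite{Li2}. These results are qualitative and give no bound in terms of $h$.

We overcome both obstructions and obtain the bound $e^{C/h}$ for every $V$ and every compactly supported Lipschitz $\varphi$ (Theorem \ref{LAP}). We know of no earlier bound in terms of $h$ for the resolvent of \eqref{one} at general trapping energies when $n\ge2$. The unique continuation estimate behind it (Theorem \ref{tunnel}) has the Landis exponent $1$ with no logarithmic loss, and it allows long-range $\varphi$.

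Several ingredients are borrowed. Complex quasi-momenta go back to Thomas \cite{Th}, and Gaussian weights to Tr\`eves \cite{Tr}. Lemma \ref{normal} is one step of the gauge transform used at high real energies, for instance in \cite{PS}. Subsection \ref{secRel} makes the division argument of \cite{KV} quantitative. Their geometric condition is verified in Subsection \ref{secFermi} by means of Ronkin's function \cite{PR}.

{\sl Plan of the paper.} Subsection \ref{secPre} collects known facts on $P_0$. The results are stated in Subsection \ref{secRes}, and the method is described in Subsection \ref{secOut}. Section \ref{secProofs} contains the proofs. We study the Bloch fibers at complex quasi-momenta (Subsection \ref{secFib}), then prove the Carleman estimate (Subsection \ref{secCar}) and the estimate at infinity (Subsections \ref{secFermi} and \ref{secRel}). The last two subsections combine them.

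\section{Statements}

\subsection{Preliminaries}\label{secPre}

Let $\Gamma^*$ be the dual lattice, $E^*$ a fundamental domain of $\Gamma^*$, and $\T=\R^n/\Gamma$ with normalized measure. For $k\in\C^n$ we set
$$
P(k)=(D_y+k)^2+V(y):H^2(\T)\to L^2(\T).
$$
For real $k$ its eigenvalues are $\lambda_1(k)\le\lambda_2(k)\le\cdots$, and $\sigma(P_0)$ is the union of the bands $\lambda_p(\R^n)$. We write $B(R)=\{|x|<R\}$ and
$$
\Res_0(z)=(P_0-z)^{-1},\qquad \Res_h(z)=(P(h)-z)^{-1}.
$$

There is a discrete set $\mathcal T\subset\R$ of \emph{thresholds}, depending only on $V$, such that the following holds for every compact interval $I\subset\R\setminus\mathcal T$.
\begin{itemize}
\item[(F1)] For $\alpha>1/2$, the operator $\jp x^{-\alpha}\Res_0(z)\jp x^{-\alpha}$ extends continuously in norm to $\{\Re z\in I,\ \pm\Im z\ge0\}$ (G\'erard and Nier \cite{GN1,GN2}).
\item[(F2)] For some $a>0$, the operator $e^{-a\jp x}\Res_0(z)e^{-a\jp x}$ extends holomorphically from $\pm\Im z>0$ to a complex neighborhood of $I$ (G\'erard \cite{Ge}).
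\end{itemize}
We add the endpoints of all bands to $\mathcal T$. Every point of $\sigma(P_0)\setminus\mathcal T$ is then interior to a band.

\subsection{Results}\label{secRes}

Throughout, $n\in\{2,3\}$. Given $0<\delta\le1$ and $L,\rho\ge1$, we use the following assumptions.
\begin{itemize}
\item[(H1)] $\varphi$ is real and Lipschitz, and $|\varphi(x)|+\jp x^{1+\delta}|\nabla\varphi(x)|\le L$ almost everywhere.
\item[(H2)] $\varphi$ vanishes outside $B(\rho)$.
\end{itemize}

\begin{theorem}[Limiting absorption]\label{LAP}
Assume {\rm(H1)} and {\rm(H2)}. Let $I\subset\sigma(P_0)\setminus\mathcal T$ be a compact interval and $\alpha>1/2$. There is $C=C(V,I,\alpha,\delta,L,\rho)$ such that the following holds for $0<h\le1$.
\begin{itemize}
\item[(i)] $P(h)$ has no eigenvalue in $I$. For $\mu\in I$ the boundary values below exist in norm, and
\begin{equation}\label{main}
\big\|\jp{hx}^{-\alpha}\Res_h(\mu\pm i0)\jp{hx}^{-\alpha}\big\|\le e^{C/h}.
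\end{equation}
\item[(ii)] The operator $1_{B(\rho/h)}\Res_h(z)1_{B(\rho/h)}$ extends holomorphically from $\pm\Im z>0$ to the set $\{\operatorname{dist}(z,I)<e^{-C/h}\}$, where its norm is at most $e^{C/h}$. In particular this set contains no resonance.
\end{itemize}
\end{theorem}

The next result holds at all energies, including gaps and thresholds, and does not require {\rm(H2)}.

\begin{theorem}[Unique continuation]\label{tunnel}
Assume {\rm(H1)}, and let $\mu\in[-L,L]$. There is $C=C(V,\delta,L)$ with the following properties.
\begin{itemize}
\item[(i)] For $0<h\le1$, $R\ge1/h$ and $u\in H^2(B(R+1))$,
$$
\|u\|_{L^2(B(R))}\le e^{CR}\Big(\|(P(h)-\mu)u\|_{L^2(B(R+1))}+\|u\|_{L^2(B(R+1)\setminus B(R))}\Big).
$$
\item[(ii)] Let $W$ be measurable, with $|W(x)|\le L\jp x^{-(1+\delta)/2}$. If $u\in H^2_{\rm loc}(\R^n)$ solves $(P_0+\varphi+W-\mu)u=0$ and $e^{C|x|}u\in L^2$, then $u=0$.
\end{itemize}
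\end{theorem}

Under {\rm(H2)}, the SSF $\xi_h$ is determined up to a constant by
$$
\tr\big[f(P(h))-f(P_0)\big]=\int\xi_h(\mu)f'(\mu)\,d\mu,\qquad f\in C_0^\infty(\R).
$$

\begin{corollary}[Spectral shift function]\label{SSF}
Under the assumptions of Theorem \ref{LAP}, $\xi_h$ is real analytic in the interior of $I$, where it satisfies
$$
|\xi_h^{(m)}(\mu)|\le m!\,e^{Cm/h},\qquad m\ge1.
$$
\end{corollary}

\begin{proposition}[Optimality]\label{opt}
For every $V$ and every $\mu_0\in\sigma(P_0)\setminus\mathcal T$ there are $\varphi\in C_0^\infty(\R^n;\R)$, $c>0$ and $\mu_h=\mu_0+O(h)$ such that, for small $h$, the left side of \eqref{main} at $\mu=\mu_h$ is at least $e^{c/h}$.
\end{proposition}

\begin{remark}\rm
By Kato's theory of smooth operators, \eqref{main} bounds the sojourn time:
$$
\int_\R\big\|1_{B(\rho/h)}e^{-itP(h)}1_I(P(h))u\big\|^2dt\le e^{C/h}\|u\|^2 .
$$
We do not know whether the two theorems hold for $n\ge4$. Our proof of Theorem \ref{LAP} uses the compact support of $\varphi$ in an essential way.
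\end{remark}

\subsection{Outline of the proofs}\label{secOut}

A bound $e^{C/h}$ calls for a Carleman weight with bounded gradient on a region of size $1/h$. Its convexity is then of order $h$, and the estimate gains only $h^{1/2}$. Therefore $V$ cannot be treated as an error, and neither can any remainder of fixed size left over from it.

We use weights which depend only on $\omega\cdot x$, for a Diophantine direction $\omega$. When $\Im k=s\omega$ with $s$ large, $P(k)$ is similar to the free fiber up to an error $O(s^{-2})$. For $n\le3$, the bounded eigenvalues of the free fiber are at mutual distance at least $cs^{-3/2}$, which exceeds this error. Hence the poles of $z\mapsto(P(k+z\omega)-\mu)^{-1}$ are simple and have the same strength as for $V=0$. For $n\ge4$ the spacing is at best of order $s^{2-n}$, and this comparison fails. A Gaussian weight is an average of linear weights, so the simplicity of the poles yields the Carleman estimate for $P_0-\mu$. Its gain is large enough to absorb $\varphi(hx)$ by freezing coefficients.

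Suppose now that \eqref{main} fails. There is then an outgoing approximate solution whose radiation on the real Fermi surface is smaller than any exponential of $1/h$. We show that every component of the complex Fermi variety has a real part of full dimension, so this smallness spreads to the whole variety. The Bloch transform of the solution is then almost entire, and the solution is smaller than any exponential in a shell surrounding the perturbation. This contradicts Theorem \ref{tunnel}.

\section{Proofs}\label{secProofs}

\subsection{Definitions and notations}

After a shift of the energy we may assume that $V=\sum_{\theta\in\Gamma^*\setminus0}V_\theta e_\theta$, where $e_\theta(y)=e^{i\theta\cdot y}$. The dot denotes the bilinear product on $\C^n$. The free fiber $P^0(k)=(D_y+k)^2$ is normal, with eigenvectors $e_\gamma$ and eigenvalues $p_\gamma(k)=(k+\gamma)^2$, $\gamma\in\Gamma^*$.

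For compactly supported $v\in L^2$, with unitary Fourier transform $\hat v$, the Bloch transform $\tilde v(k)=\sum_\gamma\hat v(k+\gamma)e_\gamma$ is entire with values in $L^2(\T)$. It is equivariant, that is, $\tilde v(k+\gamma)=e_{-\gamma}\tilde v(k)$, and it turns $P_0$ into $P(k)$. Moreover
\begin{equation}\label{planch}
v(x)=(2\pi)^{-n/2}\int_{E^*}e^{i\xi\cdot x}\tilde v(\xi)(x)\,d\xi,\qquad
\int_{E^*}\|\tilde v(\xi+i\eta)\|^2d\xi=\|e^{\eta\cdot x}v\|^2 .
\end{equation}
If $v$ vanishes outside $B(R)$, the mean value inequality gives
\begin{equation}\label{PW}
\|\tilde v(k)\|\le Ce^{R(|\Im k|+1)}\|v\|.
\end{equation}

The \emph{Fermi variety} $\F_\mu$ is the set of $k$ for which $P(k)-\mu$ is not invertible. It is $\Gamma^*$-periodic, and its irreducible components are always taken in $\C^n/\Gamma^*\simeq(\C^*)^n$. For real $\mu$ it is invariant under $k\mapsto\bar k$ and $k\mapsto-\bar k$. Near any $(k_0,\mu_0)$, a Grushin problem gives
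$$
(P(k)-\mu)^{-1}=E-E_+E_{-+}^{-1}E_- ,
$$
where $E$, $E_\pm$, $E_{-+}$ are holomorphic in $(k,\mu)$ and $E_{-+}$ is a square matrix of size $\dim\ker(P(k_0)-\mu_0)$. We call $d=\det E_{-+}$ a \emph{local determinant}. It defines $\F_\mu$ locally, and $d(k,\mu)(P(k)-\mu)^{-1}$ is holomorphic with values in $\mathcal L(L^2,H^2)$.

A point of $\F_\mu$ is \emph{simple} if $\nabla_kd\ne0$ there. Equivalently, the kernel has dimension one and the resolvent has a simple pole along some complex line through the point. A simple point belongs to only one component. The non-simple points form an analytic subset, and both symmetries preserve simplicity.

A unit vector $\omega\in\R^n$ is \emph{Diophantine} if, for some $c_0>0$,
\begin{equation}\label{dio}
|\omega\cdot\theta|\ge c_0|\theta|^{-5/2},\qquad\theta\in\Gamma^*\setminus0 .
\end{equation}
Since $5/2>n-1$, almost every unit vector is Diophantine.

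\subsection{The fibers at large imaginary quasi-momentum}\label{secFib}

In this subsection $\omega$ is Diophantine, $\mu\in[-L,L]$, and $\Im k=s\omega$ with $s\ge s_0(V,\omega,L)$ large. All other constants depend only on $\Gamma$, $c_0$ and the moduli $|V_\theta|$. In particular they do not depend on $L$ and are unchanged when $V$ is translated.

\begin{lemma}\label{normal}
There is an operator $A(k)$, bounded on $L^2(\T)$ and on $H^2(\T)$, such that
$$
e^{A(k)}P(k)e^{-A(k)}=P^0(k)+Z(k),\qquad\|A(k)\|\le Cs^{-1},\quad\|Z(k)\|\le Cs^{-2},
$$
the norms being those of $\mathcal L(L^2)$. Both $A(k+z\omega)$ and $Z(k+z\omega)$ are holomorphic in $z$.
\end{lemma}

\begin{proof}
Put $q_{\gamma,\theta}=p_{\gamma+\theta}(k)-p_\gamma(k)=2\theta\cdot(k+\gamma)+|\theta|^2$. Its imaginary part is $2s\,\omega\cdot\theta$, so $|q_{\gamma,\theta}|\ge2c_0s|\theta|^{-5/2}$ for all $\gamma$. Define
$$
Ae_\gamma=\sum_{\theta\ne0}V_\theta\,q_{\gamma,\theta}^{-1}\,e_{\gamma+\theta}.
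$$
The rapid decay of $V_\theta$ gives the stated properties of $A$, and $[A,P^0]=-V$. Since $q_{\gamma+\theta',\theta}-q_{\gamma,\theta}=2\theta\cdot\theta'$,
$$
[A,V]e_\gamma=-\sum_{\theta,\theta'}\frac{2\theta\cdot\theta'\,V_\theta V_{\theta'}}{q_{\gamma+\theta',\theta}\,q_{\gamma,\theta}}\,e_{\gamma+\theta+\theta'},
$$
whence $\|[A,V]\|\le Cs^{-2}$. Differentiating $e^{tA}(P^0+tV)e^{-tA}$ in $t$, we find $Z=\int_0^1te^{tA}[A,V]e^{-tA}dt$.
\end{proof}

\begin{lemma}\label{schur}
Let $\gamma_0$ minimize $|p_\gamma(k)-\mu|$. On the disc $|z|\le\frac12s^{-13/5}$ there is a holomorphic function $m$ such that
$$
m(z)=p_{\gamma_0}(k+z\omega)-\mu+O(s^{-2}),\qquad\Im m'(z)\ge s .
$$
The operator $P(k+z\omega)-\mu$ has a one-dimensional kernel if $m(z)=0$. Otherwise it is invertible, and
\begin{equation}\label{inv}
\|(P(k+z\omega)-\mu)^{-1}\|\le C\big(|m(z)|^{-1}+s^{3/2}\big).
\end{equation}
\end{lemma}

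\begin{proof}
If $|p_\gamma(k)-\mu|\le1$, the real part shows that $|\Re k+\gamma|\le2s$. Two such indices differ by at most $4s$. By \eqref{dio}, the imaginary parts of the corresponding $p_\gamma(k)$ differ by at least $2c_0s(4s)^{-5/2}$. Hence, for some $c_1>0$,
$$
|p_\gamma(k)-\mu|\ge2c_1s^{-3/2}\qquad\text{for all }\gamma\ne\gamma_0 .
$$
Let $|z|\le s^{-13/5}$. If $|\Re k+\gamma|\le2s$, then $p_\gamma(k+z\omega)-p_\gamma(k)=O(s^{-8/5})$. For the other indices $\Re p_\gamma(k+z\omega)\ge s^2$. Thus $|p_\gamma(k+z\omega)-\mu|\ge c_1s^{-3/2}$ for all $\gamma\ne\gamma_0$.

Write $(P^0+Z)(k+z\omega)-\mu$ in blocks with respect to $\C e_{\gamma_0}\oplus e_{\gamma_0}^\perp$. The second diagonal block has an inverse of norm $O(s^{3/2})$, and the off-diagonal blocks are $O(s^{-2})$. Let $m(z)$ be the Schur complement. It has the stated form, and the block inversion formula gives \eqref{inv} and the assertion on the kernel. Finally,
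\begin{equation}\label{imder}
\Im\partial_zp_\gamma(k+z\omega)=2(s+\Im z)\qquad\text{for every }\gamma .
\end{equation}
By Cauchy's inequality, the derivative of the remainder in $m$ is $O(s^{3/5})$ on the smaller disc.
\end{proof}

\begin{lemma}\label{division}
Let $0<r\le1$, and let $U$ be holomorphic near $\{|z|\le r\}$ with values in $H^2(\T)$. Then, with $dz$ denoting area measure,
$$
\|U(0)\|^2\le\frac C{r^2}\int_{|z|\le r}\Big(\frac{\|(P(k+z\omega)-\mu)U(z)\|^2}{s^2r^2}+s^{-1/2}\|U(z)\|^2\Big)\,dz .
$$
\end{lemma}

\begin{proof}
Let $m$ be any holomorphic function with $\Im m'\ge s$ on the disc $|z|\le r$. Then $|m(z)-m(z')|\ge s|z-z'|$. If $z_*$ minimizes $|m|$ on the disc, it follows that $|m(z)|\ge s|z-z_*|/2$. Therefore
\begin{equation}\label{circles}
|m|\ge sr/16\ \text{ on }|z|=t,\quad\text{for a set of $t\in[r/2,r]$ of measure at least $r/4$.}
\end{equation}

Suppose first that $r\le s^{-11/4}$. Take $m$ from Lemma \ref{schur}. On the circles \eqref{circles}, the right side of \eqref{inv} is at most $C/(sr)$. Now $\|U(0)\|^2$ is bounded by the mean of $\|U\|^2$ on each circle, and integration in $t$ gives the result.

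Suppose next that $r\ge s^{-11/4}$, and put $U_1=e^{A(k+z\omega)}U$. By \eqref{imder}, the same argument applies to each Fourier coefficient of $U_1$, with $m(z)=p_\gamma(k+z\omega)-\mu$. Summing over $\gamma$, we get
$$
\|U_1(0)\|^2\le\frac C{s^2r^4}\int_{|z|\le r}\|(P^0(k+z\omega)-\mu)U_1\|^2dz .
$$
By Lemma \ref{normal}, the integrand is at most $C\|(P(k+z\omega)-\mu)U\|^2+Cs^{-4}\|U\|^2$. It remains to note that $s^{-6}r^{-2}\le s^{-1/2}$.
\end{proof}

\begin{lemma}\label{ray}
There are $s_1>0$ and a set $\mathcal C_\omega\subset\C^n/\Gamma^*$ of simple points of $\F_\mu$ which contains every $k\in\F_\mu$ with $\Im k\in[s_1,\infty)\omega$. If $n=3$, this set is connected. If $n=2$, it is the union of two connected sets exchanged by $k\mapsto-\bar k$.
\end{lemma}

\begin{proof}
Let $\xi'\in\R^n$ be orthogonal to $\omega$, with $|\xi'|$ large, and put $\sigma=(|\xi'|^2-\mu)^{1/2}$. Apply Lemma \ref{schur} at $\xi'+i\sigma\omega$, where $\gamma_0=0$ and $m(z)=2i\sigma z+O(\sigma^{-2})$. By Rouch\'e's theorem $m$ has exactly one zero $z(\xi')$ in the disc, and $z(\xi')=O(\sigma^{-3})$. The point $\xi'+(i\sigma+z(\xi'))\omega$ is simple, by \eqref{inv}. It depends continuously on $\xi'$, because it is unique and $\F_\mu$ is closed. Let $\mathcal C_\omega$ be the set of these points. Its connectedness properties follow from those of the exterior of a ball in $\omega^\perp$, and from uniqueness.

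Conversely, let $k\in\F_\mu$ with $\Im k=s\omega$ and $s$ large. As $P^0(k)$ is normal, Lemma \ref{normal} gives $\gamma$ with $p_\gamma(k)-\mu=O(s^{-2})$. Write $k+\gamma=\xi'+\zeta\omega$ with $\xi'\perp\omega$ real and $\Im\zeta=s$. Then $\zeta^2+|\xi'|^2-\mu=O(s^{-2})$, so $\zeta=i\sigma+O(s^{-3})$. By uniqueness, $k\in\mathcal C_\omega$.
\end{proof}

\subsection{The Carleman estimate and the proof of Theorem \ref{tunnel}}\label{secCar}

Fix a Diophantine $\omega$ and write $x_1=\omega\cdot x$. Define functions of $x_1$ by
$$
\kappa=h\jp{hx_1}^{-1-\delta},\qquad\psi''=\kappa,\qquad\psi(0)=0,\quad\psi'(0)=\tau .
$$
Then $|\psi'-\tau|\le C_\delta$, uniformly in $h$.

\begin{proposition}\label{carleman}
There are $C>0$ and $h_1\in(0,1]$, depending only on $V$ and $\omega$, and $\tau_0=\tau_0(V,\omega,\delta,L)$ with the following property. Let $0<h\le h_1$ and $\tau\ge\tau_0$. Let $q$ be real and Lipschitz and $W$ measurable, with
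$$
|q|\le L,\qquad|\nabla q|\le L\kappa,\qquad|W|\le L\kappa^{1/2}.
$$
Then, for all compactly supported $v\in H^2(\R^n)$,
\begin{equation}\label{carl}
\tau\|\kappa^{1/2}e^\psi v\|\le C\|e^\psi(P_0+q+W)v\| .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: quadratic weight and constant $q$.} Let $0<b\le1$, $\mu\in[-L,L]$ and $\psi_0=\sigma x_1+bx_1^2/2$, with $\sigma$ large. We claim that if $|bx_1|\le1$ on the support of $v$, then
\begin{equation}\label{carl0}
\sigma b^{1/2}\|e^{\psi_0}v\|\le C\|e^{\psi_0}(P_0-\mu)v\| .
\end{equation}
Put $G(s)=(\pi b)^{-1/2}e^{-(s-\sigma)^2/b}$. Completing the square gives
\begin{equation}\label{gauss}
\int_\R G(s)e^{2sx_1}ds=e^{2\psi_0},\qquad
\int_{|s-\sigma|\le2}G(s)e^{2sx_1}ds\ge\tfrac12e^{2\psi_0}\quad\text{if }|bx_1|\le1 .
\end{equation}
For $k=\xi+is\omega$ with $|s-\sigma|\le2$, apply Lemma \ref{division} with $r=b^{1/2}$ to
$$
U(z)=e^{i(s-\sigma)z/b}\,\tilde v(k+z\omega).
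$$
On the disc we have $G(s)|e^{i(s-\sigma)z/b}|^2\le e\,G(s+\Im z)$. Multiply by $G(s)$ and integrate over $\xi\in E^*$ and $|s-\sigma|\le2$. The norms are periodic in $\xi$, so \eqref{planch} and \eqref{gauss} give
$$
\tfrac12\|e^{\psi_0}v\|^2\le\frac C{\sigma^2b}\|e^{\psi_0}(P_0-\mu)v\|^2+C\sigma^{-1/2}\|e^{\psi_0}v\|^2 .
$$
This proves \eqref{carl0}. The constants are invariant under translations of $V$, so the origin may be moved to any point.

\emph{Step 2: freezing the coefficients.} Let $M\ge1$, to be fixed below. Since $\delta\le1$, we have $|\kappa'|\le2h^{1/2}\kappa^{3/2}$. Hence $M\kappa^{-1/2}$ has Lipschitz constant at most $Mh^{1/2}$. We take $h_1$ so that $M^3h_1^{1/2}$ is small. Then \cite[Section 1.4]{Ho} provides a partition $\sum\chi_j^2=1$ subordinate to balls $B_j$ of radius $M\kappa_j^{-1/2}$, where $\kappa_j$ is the value of $\kappa$ at the center $x^j$ of $B_j$. The balls have bounded overlap, and
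$$
|\partial^\beta\chi_j|\le C(\kappa_j^{1/2}/M)^{|\beta|},\qquad|\beta|\le2,
$$
with constants independent of $M$ and $h$.

On $B_j$ the function $\kappa$ is comparable to $\kappa_j$, and $\kappa_j|x-x^j|\le1$. The weight $\psi$ differs from its quadratic Taylor polynomial at $x^j$ by $O(M^3h^{1/2})=O(1)$. Also $|q-q(x^j)|+|W|\le CLM\kappa^{1/2}$ there. Apply \eqref{carl0} to $\chi_jv$ with $b=\kappa_j$ and $\mu=-q(x^j)$, and sum the squares. With $Q=P_0+q+W$, we obtain
$$
\tau^2\|\kappa^{1/2}e^\psi v\|^2\le C\|e^\psi Qv\|^2+CM^{-2}\|\kappa^{1/2}e^\psi\nabla v\|^2+CL^2M^2\|\kappa^{1/2}e^\psi v\|^2 .
$$
Multiplying $Qv$ by $\kappa e^{2\psi}\bar v$ and integrating by parts gives, for large $\tau$,
$$
\|\kappa^{1/2}e^\psi\nabla v\|^2\le C\tau^2\|\kappa^{1/2}e^\psi v\|^2+C\|e^\psi Qv\|^2 .
$$
None of these constants $C$ depends on $L$, $M$ or $\tau$. We first fix $M$ large enough to absorb the gradient term, which determines $h_1$. We then take $\tau_0$ large compared with $LM$, $C_\delta$ and $s_0$.
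\end{proof}

\begin{proof}[Proof of Theorem \ref{tunnel}]
(i) The function $q=\varphi(hx)-\mu$ satisfies the hypotheses of Proposition \ref{carleman} with $h$ replaced by $\min(h,h_1)$ and $L$ by $2L/h_1$. Fix $\tau=\tau_0$, so that $|\psi|\le2\tau|x|$. Apply \eqref{carl} to $\chi u$, where $\chi=1$ on $B(R+\frac13)$ and $\chi$ is supported in $B(R+\frac23)$. On this ball $\kappa^{1/2}\ge cR^{-3/2}$, because $R\ge1/h$. By the interior elliptic estimate, $\|[\Delta,\chi]u\|$ is bounded by a constant times the norms of $u$ and $(P(h)-\mu)u$ in $L^2(B(R+1)\setminus B(R))$. The assertion follows.

(ii) Proposition \ref{carleman} applies with $h=h_1$ and with $2L/h_1$ in place of $L$. Let $\chi\in C_0^\infty(B(2))$ equal $1$ on $B(1)$. For large $R$, \eqref{carl} and the interior estimate give
$$
\|\kappa^{1/2}e^\psi\chi(x/R)u\|\le Ce^{4\tau R}\|u\|_{L^2(|x|\ge R/2)} .
$$
If $e^{9\tau|x|}u\in L^2$, the right side tends to zero as $R\to\infty$. Hence $u=0$.
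\end{proof}

\subsection{Real points of the Fermi variety}\label{secFermi}

By Lemma \ref{ray}, $\F_\mu$ is a hypersurface for every real $\mu$. We need the following form of the condition of Kuchment and Vainberg.

\begin{proposition}\label{real}
If $\mu$ is interior to a band, then every irreducible component of $\F_\mu$ contains a real simple point.
\end{proposition}

\begin{proof}
\emph{Step 1: $\F_\mu$ contains no non-empty algebraic hypersurface.} Suppose that it contains the zero set of a finite sum $g(k)=\sum_{a\in\Gamma}c_ae^{ik\cdot a}$ with at least two terms. Choose an edge of the Newton polytope of $g$, with primitive direction $a_0\in\Gamma$. Choose a unit vector $\eta\perp a_0$ such that $a\mapsto\eta\cdot a$ attains its minimum $c_*$ on the polytope exactly along this edge. Then, locally uniformly in $k$,
$$
e^{c_*t}g(k+it\eta)=e^{ik\cdot a_1}g_0(e^{ik\cdot a_0})+O(e^{-ct}),\qquad t\to+\infty,
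$$
where $a_1$ is an endpoint of the edge and $g_0$ is a polynomial with a non-zero root $e^{ib|a_0|}$, $b\in\C$.

Let $\mathcal D\subset a_0^\perp$ be a bounded fundamental domain of the lattice $\Gamma^*\cap a_0^\perp$, which has rank $n-1$. For $\xi\in\mathcal D$ put $k_t=\xi+ba_0/|a_0|+it\eta$. By Rouch\'e's theorem in the direction $a_0$, there is $k'\in\F_\mu$ with $k'-k_t=O(e^{-c't})$. Some $\gamma$ satisfies $|p_\gamma(k')|\le\|V\|_\infty+|\mu|$. Then $\gamma=O(t)$, and so $|p_\gamma(k_t)|\le C$.

We group the indices $\gamma$ according to the integer $l=\gamma\cdot a_0/2\pi$ and put $b_l=b+2\pi l/|a_0|$. For fixed $l$, the translates of $\mathcal D$ by the projections of these $\gamma$ tile $a_0^\perp$. Hence the $(n-1)$-dimensional measures satisfy
$$
|\mathcal D|\le\sum_{|l|\le Ct}|S_l|,\qquad S_l=\big\{\zeta\in a_0^\perp:\ |b_l^2+(\zeta+it\eta)^2|\le C\big\}.
$$
On $S_l$, the imaginary part shows that $\zeta\cdot\eta$ is bounded and lies in an interval of length $O(1/t)$. The real part then shows that the component $\zeta'$ of $\zeta$ orthogonal to $\eta$ satisfies $|\zeta'|^2=t^2-(\Re b_l)^2+O(1)$. In all cases $|S_l|=O(1/t)$. For all but $O(1)$ values of $l$ we have $|t^2-(\Re b_l)^2|\ge t$. For such $l$, the set $S_l$ is empty if $n=2$, and $|S_l|=O(t^{-3/2})$ if $n=3$. Thus $|\mathcal D|=O(t^{-1/2})$, which is absurd.

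\emph{Step 2.} Let $Y$ be a union of components of $\F_\mu$. We say that $Y$ \emph{avoids} $\omega$ if it has no point with $\Im k=s\omega$ for $|s|$ large. We claim that if $Y$ avoids each vector of a basis $\omega_1,\dots,\omega_n$, then $Y$ is empty.

The set $Y$ misses a real torus $\{\Im k={\rm const}\}$, which is a deformation retract of $(\C^*)^n$. The line bundle of $Y$ is therefore topologically trivial. As $(\C^*)^n$ is Stein, $Y$ is the divisor of a holomorphic function $g$. Its Ronkin function
$$
N(\eta)=|E^*|^{-1}\int_{E^*}\log|g(\xi+i\eta)|\,d\xi
$$
is convex, and it is locally affine outside the closed set $\Im Y$. Hence $N(s\omega_j)=O(|s|)$ as $|s|\to\infty$. By convexity $N(\eta)\le C\jp\eta$, and so $N$ is globally Lipschitz.

Let $w_1,\dots,w_n$ be the coordinates of $(\C^*)^n$. Fix the moduli of $w_l$, $l\ne j$, and average the number of zeros of $w_j\mapsto g(w)$ over their arguments. By Jensen's formula, this average is the total increase of $\partial N/\partial\log|w_j|$, and is therefore uniformly bounded. The volume of $Y$ for the product Fubini--Study metric of $(\mathbb P^1)^n$ is a constant times the sum over $j$ of the integrals of these numbers of zeros over $(\mathbb P^1)^{n-1}$. It is thus finite. By Bishop's theorem \cite{Bi}, an analytic set of pure dimension and finite volume in the complement of an analytic subset has analytic closure. Chow's theorem now shows that $Y$ is algebraic, and the claim follows from Step 1.

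\emph{Step 3.} By Step 2, no component avoids all vectors of a Diophantine basis. By Lemma \ref{ray}, applied to $\pm\omega_j$, every component therefore contains a simple point. The non-simple points thus form an analytic set of dimension at most $n-2$. Its real part has real dimension at most $n-2$ and does not disconnect $\R^n$. On the other hand, $\F_\mu\cap\R^n$ disconnects $\R^n$, since some $\lambda_p-\mu$ changes sign. So there is a real simple point.

Let $X\ne\emptyset$ be the union of the components containing a real simple point, and let $Y$ be the union of the others. Both are invariant under $k\mapsto\pm\bar k$. A connected set of simple points meets only one component. By Lemma \ref{ray}, for each Diophantine $\omega$ the set $\mathcal C_\omega$ and its complex conjugate are therefore both disjoint from $X$, or both disjoint from $Y$. Hence each Diophantine vector is avoided by $X$ or by $Y$. These vectors do not lie in the union of two proper subspaces, so one of $X$, $Y$ avoids a basis. By Step 2 that set is empty, and it must be $Y$.
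\end{proof}

\subsection{A quantitative Rellich theorem}\label{secRel}

Let $R_j\to\infty$. We call a sequence \emph{moderate} if it is $O(e^{CR_j})$ for some $C$, and \emph{negligible} if it is $O(e^{-CR_j})$ for every $C$. We use two elementary facts about holomorphic functions with values in a Hilbert space.
\begin{itemize}
\item[(a)] Let $H_j$ be uniformly moderate on a polydisc. Suppose that $H_j$ is negligible in $L^2$ of a real or complex ball contained in it. Then $H_j$ is uniformly negligible on compact subsets. This follows from the two-constants theorem, applied in each variable.
\item[(b)] Let $d_j$ converge locally uniformly to $d\not\equiv0$ on a connected open set, where $d_j$, $d$ are scalar. If $d_jH_j$ is locally uniformly negligible, so is $H_j$. To see this, apply the maximum principle on small discs on whose boundary $d\ne0$.
\end{itemize}

\begin{proposition}\label{rellich}
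Let $\mu_j\to\mu_0\in\sigma(P_0)\setminus\mathcal T$, with $\mu_j$ real. Let $f_j$ vanish outside $B(R_j)$, with $\|f_j\|\le1$, and put $u_j=\Res_0(\mu_j+i0)f_j$. If $\Im\langle u_j,f_j\rangle$ is negligible, then so is $\|u_j\|_{L^2(5R_j\le|x|\le6R_j)}$.
\end{proposition}

\begin{proof}
Consider the meromorphic functions $\Phi_j(k)=(P(k)-\mu_j)^{-1}\tilde f_j(k)$, with values in $H^2(\T)$. Near $k_0\in\C^n$, let $d$ be a local determinant at $(k_0,\mu_0)$ and put $d_j=d(\cdot,\mu_j)$. For large $j$, the function $G_j=d_j\Phi_j$ is holomorphic in a fixed neighborhood of $k_0$. By \eqref{PW} it satisfies there
\begin{equation}\label{Gbound}
\|G_j\|\le Ce^{R_j(|\Im k_0|+2)} .
\end{equation}

\emph{Step 1: the residues are negligible.} Call a simple point of $\F_{\mu_0}$ \emph{quiet} if it has a neighborhood $\Omega$ such that $\sup_{\Omega\cap\F_{\mu_j}}\|G_j\|$ is negligible. This does not depend on the choice of $d$. Near a simple point the varieties $\F_{\mu_j}$ are graphs over a fixed polydisc of $\C^{n-1}$, and they converge to the graph $\F_{\mu_0}$. Let $H_j$ be the restriction of $G_j$ to the $j$th graph, viewed as a function on the polydisc. By (a), if one point of the limit graph is quiet, all of them are. So the quiet points form an open and closed subset of the set of simple points.

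At a real simple point, $\mu_0$ is a simple eigenvalue. Let $\lambda(k)$ be its analytic continuation and $\Pi(k)$ the Riesz projection. Then $\nabla\lambda\ne0$, and we may take $d=\lambda(k)-\mu$. With this choice $G_j=\Pi\tilde f_j$ on $\F_{\mu_j}$. The spectral measure of $P_0$ associated with $f_j$ dominates the image under $\lambda$ of the measure $\|\Pi\tilde f_j\|^2d\xi$ on a small real neighborhood. Comparing densities by Stone's formula and (F1), we get
$$
\int\|H_j(\xi')\|^2d\xi'\le C\,|\Im\langle u_j,f_j\rangle| ,
$$
the integral being taken over a fixed real ball. By (a), the point is quiet. The simple points of an irreducible component form a connected set, so Proposition \ref{real} shows that all simple points are quiet.

\emph{Step 2: local division.} We claim that near every $k_0\in\C^n$ there are holomorphic functions $U_j$ such that
\begin{equation}\label{local}
\|U_j\|\le Ce^{R_j(|\Im k_0|+2)},\qquad d_j(\Phi_j-U_j)\ \text{ is uniformly negligible.}
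\end{equation}
If $k_0\notin\F_{\mu_0}$, take $U_j=\Phi_j$. Otherwise choose linear coordinates $(k_1,k')$ in which $d$ is, up to a unit, a Weierstrass polynomial in $k_1$ of some degree $m$, with coefficients holomorphic in $(k',\mu)$. Weierstrass division on a fixed polydisc gives $G_j=d_jU_j+r_j$. Here $r_j$ is a polynomial in $k_1$ of degree less than $m$, and both $U_j$ and $r_j$ obey \eqref{Gbound}.

The simple points are dense in $\F_{\mu_0}$, so $d(\cdot,\mu_0)$ has no multiple factor. Hence for some $k'_*$ in the polydisc its $m$ roots in $k_1$ are distinct. They are simple points, and thus quiet. For $k'$ near $k'_*$ and $j$ large, $r_j$ is the Lagrange interpolant of $G_j$ at $m$ uniformly separated points of $\F_{\mu_j}$ close to these roots. So $r_j$ is negligible for such $k'$. By (a) it is negligible near $k_0$, which proves \eqref{local}.

By (b), $(P(k)-\mu_j)U_j-\tilde f_j$ is locally uniformly negligible. So is the difference of two local choices of $U_j$ on their common domain.

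\emph{Step 3: patching.} Fix $T>0$. The strip $\{|\Im k|\le T\}$ is compact modulo $\Gamma^*$. Cover it by the translates of finitely many of the above neighborhoods, transport the local functions by equivariance, and glue them with a periodic partition of unity. We obtain smooth equivariant functions, still denoted by $U_j$, such that on the strip
$$
\|U_j\|_{H^2}\le C_Te^{(T+2)R_j},\qquad\bar\partial U_j\ \text{ and }\ (P(k)-\mu_j)U_j-\tilde f_j\ \text{ are negligible.}
$$
For $|\eta|\le T$ put
$$
v_j^\eta(x)=(2\pi)^{-n/2}\int_{E^*}e^{i(\xi+i\eta)\cdot x}\,U_j(\xi+i\eta)(x)\,d\xi,\qquad v_j=v_j^0\in H^2(\R^n).
$$
By the unitarity of the Bloch transform, $(P_0-\mu_j)v_j-f_j$ is negligible in $L^2$, and $\|e^{\eta\cdot x}v_j^\eta\|\le C_Te^{(T+2)R_j}$. The integrand is periodic in $\xi$. Therefore $\partial_tv_j^{t\eta}$ is given by the formula for $v_j^{t\eta}$ with $U_j$ replaced by $-2i\eta\cdot\bar\partial U_j$. It follows that $v_j^\eta-v_j$ is negligible in $L^2(B(6R_j))$.

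Cover $\R^n$ by finitely many cones $\{\nu\cdot x\ge|x|/2\}$, $|\nu|=1$, and take $\eta=T\nu$ in each. This gives
$$
\|v_j\|_{L^2(3R_j\le|x|\le6R_j)}\le C_Te^{-(T/2-2)R_j}.
$$
By the interior elliptic estimate, the same bound holds in $H^1(4R_j\le|x|\le5R_j)$.

Let $\chi_j=\chi(x/R_j)$, where $\chi\in C_0^\infty(B(5))$ equals $1$ on $B(4)$. Then $(P_0-\mu_j)\chi_jv_j=f_j+w_j$, where $w_j$ vanishes outside $B(5R_j)$ and $\|w_j\|\le C_Te^{-(T/2-2)R_j}$. By (F1), $\Res_0(\mu+i0)(P_0-\mu)v=v$ for compactly supported $v\in H^2$. Hence
$$
u_j=\chi_jv_j-\Res_0(\mu_j+i0)w_j .
$$
Using (F1) with $\alpha=1$, we see that the norm of $u_j$ on $5R_j\le|x|\le6R_j$ is at most $C_TR_j^2e^{-(T/2-2)R_j}$. Since $T$ is arbitrary, it is negligible.
\end{proof}

\subsection{Proof of the limiting absorption theorem}

By complex conjugation it suffices to treat the upper sign. Put $\varphi_h=\varphi(h\,\cdot)$, and let $K(z)=\varphi_h\Res_0(z)1_{B(\rho/h)}$, acting on $L^2(B(\rho/h))$. This operator is compact for $\Im z>0$, and hence so is its continuation given by (F2). We claim that
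\begin{equation}\label{apriori}
\|f\|\le e^{C/h}\|(1+K(\mu+i0))f\|,\qquad\mu\in I,\quad0<h\le1,
\end{equation}
uniformly for $\varphi$ satisfying (H1) and (H2).

If this is false, there are $\varphi_j$, $h_j$, $\mu_j\to\mu_0\in I$ and $f_j$ with $\|f_j\|=1$ such that
$$
g_j:=f_j+\varphi_j(h_jx)u_j,\qquad u_j=\Res_0(\mu_j+i0)f_j,
$$
satisfies $\|g_j\|\le e^{-j^2/h_j}$. Put $R_j=j\rho/h_j$. Then $R_j\to\infty$ and $g_j$ is negligible. As $\varphi_j$ is real,
$$
|\Im\langle u_j,f_j\rangle|=|\Im\langle u_j,g_j\rangle|\le CR_j^2\|g_j\| ,
$$
which is negligible. By Proposition \ref{rellich}, $u_j$ is negligible on $5R_j\le|x|\le6R_j$. Moreover
$$
(P_0+\varphi_j(h_jx)-\mu_j)u_j=g_j .
$$
Theorem \ref{tunnel}(i), with $R=5R_j$, now shows that $u_j$ is negligible in $L^2(B(5R_j))$. So $f_j=g_j-\varphi_j(h_jx)u_j$ tends to zero. This contradiction proves \eqref{apriori}.

By the Fredholm alternative, $1+K(\mu+i0)$ is invertible, with inverse bounded by $e^{C/h}$. By (F2) and Cauchy's inequality, $\|K'(z)\|\le e^{C/h}$ in a fixed neighborhood of $I$. After enlarging $C$, we conclude that $1+K(z)$ has an inverse bounded by $e^{C/h}$ when $\operatorname{dist}(z,I)<e^{-C/h}$. For $\Im z>0$ we have
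$$
\Res_h(z)=\Res_0(z)-\Res_0(z)1_{B(\rho/h)}(1+K(z))^{-1}\varphi_h\Res_0(z).
$$
Together with (F2), this gives (ii). Together with (F1) and the inequality $\jp{hx}^{-\alpha}\le h^{-\alpha}\jp x^{-\alpha}$, it gives the boundary values and \eqref{main}. Their existence excludes eigenvalues in $I$. Theorem \ref{LAP} is proved. \qed

\subsection{The spectral shift function and the lower bound}

\begin{proof}[Proof of Corollary \ref{SSF}]
Let $P_t=P_0+t\varphi_h$ for $0\le t\le1$, and put $B=B(\rho/h)$, $B'=B(\rho/h+1)$. Theorem \ref{LAP}, with $\rho+1$ in place of $\rho$, holds for $P_t$ uniformly in $t$. Let $2\pi i\,\Sigma_t(z)$ be the continuation of $1_{B'}(P_t-z)^{-1}1_{B'}$ from above minus its continuation from below. Then $\Sigma_t(z)$ is holomorphic and bounded by $e^{C/h}$ for $\operatorname{dist}(z,I)<e^{-C/h}$. Its range consists of solutions of $(P_t-z)u=0$ in $B'$, and $\Sigma_t(z)^*=\Sigma_t(\bar z)$.

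Let $J(z)$ be the orthogonal projection of $L^2(B')$ onto this space of solutions, followed by restriction to $B$. By the interior $H^2$ estimate, and since $n\le3$, $J(z)$ has Hilbert--Schmidt norm $O(h^{-n/2})$. Hence $1_B\Sigma_t(z)1_B=J(z)\Sigma_t(z)J(\bar z)^*$ has trace norm at most $e^{C'/h}$. The function
$$
\Xi(z)=\int_0^1\tr\big[\varphi_h1_B\Sigma_t(z)1_B\big]\,dt
$$
is therefore holomorphic on the same set and bounded by $e^{C''/h}$.

The Birman--Solomyak formula \cite{BS} states that
$$
\tr\big[f(P_1)-f(P_0)\big]=\int_0^1\tr\big[\varphi_hf'(P_t)\big]\,dt,\qquad f\in C_0^\infty(\R).
$$
If $f$ is supported in the interior of $I$, Stone's formula turns the right side into $\int\Xi f'\,d\mu$. So $\xi_h-\Xi$ is constant there, and Cauchy's inequalities give the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{opt}]
Let $b=\mu_0+\|V\|_\infty+2$. Choose $\varphi\in C_0^\infty$ with $\varphi=0$ on $B(1)$ and $\varphi=b$ for $2\le|x|\le5$. Let $\varphi^\sharp$ equal $\varphi$ on $B(5)$ and $b$ elsewhere, and put $P^\sharp=P_0+\varphi^\sharp(hx)$. The essential spectrum of $P^\sharp$ lies in $[\mu_0+2,\infty)$.

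A Bloch wave of energy $\mu_0$, cut off smoothly to $B(1/h)$, is a quasimode of $P^\sharp$ with relative error $O(h)$. So $P^\sharp$ has an eigenvalue $\mu_h=\mu_0+O(h)$, with a normalized eigenfunction $u_h$. For $|hx|\ge2$ and small $h$ we have $V+\varphi^\sharp(hx)-\mu_h\ge1$. Agmon's estimate gives $\|u_h\|_{H^1(|hx|\ge3)}\le Ce^{-c/h}$.

Let $v=\chi(hx)u_h$, where $\chi\in C_0^\infty(B(5))$ equals $1$ on $B(4)$. Then $\|v\|\to1$, while $g=(P(h)-\mu_h)v$ is supported in $B(5/h)$ and has norm $O(e^{-c/h})$. Since $v=\Res_h(\mu_h\pm i0)g$, the proposition follows.
\end{proof}

\end{document}
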